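\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\V}{\mathcal V}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\Rem}{\mathcal R}
\newcommand{\Sch}{\mathcal S}
\newcommand{\CV}{C^\infty_{\V}}
\newcommand{\bn}{\bar\nabla}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Polyhomogeneity in both time directions]{Polyhomogeneity in both time directions along the Ricci flow, for every Lie structure at infinity}
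\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a Ricci flow defined near infinity on a manifold with a Lie structure at infinity, with curvature bounded on compact time intervals. If the metric is polyhomogeneous at one time, we show that it is polyhomogeneous at every later time and at every earlier time except possibly the initial one. The index family is unchanged and the coefficients are analytic in time. No condition is imposed on the Lie structure, and the flow may be singular inside a compact set. The exception is necessary: in dimension at least two, every Lie structure carries a flow of bounded geometry that is polyhomogeneous for all positive times, although its initial metric is not even H\"older continuous up to the boundary.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

This article determines the sets of times at which a solution of the Ricci flow $\partial_tg=-2\Ric(g)$ on a non-compact manifold can have a complete asymptotic expansion at infinity. By the work of Shi~\cite{Shi}, a complete metric of bounded curvature can be evolved for as long as its curvature stays bounded. Many geometries at infinity, among them the cylindrical, conical and hyperbolic ones, are described by a compact manifold with corners $M$ and a Lie algebra $\V$ of vector fields on $M$. This is a \emph{Lie structure at infinity} in the sense of Ammann, Lauter and Nistor~\cite{ALN}. The natural notion of boundary regularity is then \emph{polyhomogeneity}, that is, the existence of expansions in terms $\rho^z(\log\rho)^k$, where $\rho$ is a boundary defining function. Can the Ricci flow destroy such an expansion? Can it create one?

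The first question has been studied for many particular geometries. Bahuaud~\cite{Bahuaud} treated conformally compact metrics and Rochon~\cite{Rochon} asymptotically complex hyperbolic ones. Related results hold for surfaces~\cite{AAR} and for the K\"ahler--Ricci flow on quasi-projective manifolds~\cite{LZ,RZ}. The work closest to ours is that of Ammar~\cite{Ammar}. For \emph{fibred} Lie structures, he proved that the Ricci--DeTurck flow preserves polyhomogeneity for a short time, and for as long as it exists if the initial metric is asymptotically Einstein. He obtained the corresponding statements for the Ricci flow when the initial metric is smooth up to the boundary. His hypothesis on the injectivity radius always holds, by~\cite{ADG,Bui}.

The second question goes against the direction of the flow. Kotschwar proved that flows of bounded curvature satisfy backward uniqueness~\cite{K1} and are analytic in time~\cite{K2}, and that certain exact structures, such as warped products, propagate backward~\cite{K3}. An expansion presents a different difficulty. Its coefficients generally solve parabolic equations on the boundary faces. For instance, the leading term on a cylindrical end evolves by the Ricci flow. One therefore cannot construct the expansion at earlier times by solving for its coefficients.

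Our main result answers both questions (see Theorem~\ref{thm:main}). Admissible index families are defined in Section~\ref{s1}. They include the families $\mathcal G_\infty$ of~\cite{Ammar} and allow complex exponents.

\begin{thm}\label{thm:A}
Let $(M,\V)$ be any Lie structure at infinity, $K$ a compact subset of the interior $X$ of $M$, and $J$ an interval. Let $g(t)$, $t\in J$, be a Ricci flow on $X\setminus K$ whose curvature is bounded on compact subintervals of $J$. Suppose that for one $t_0\in J$ the metric $g(t_0)$ agrees near $\partial M$ with a polyhomogeneous $\V$-metric with admissible index family $\E$. Then the same is true of $g(t)$, with the same $\E$, for every $t\in J$ with $t>\inf J$. At these times the coefficients of the expansions are real-analytic in $t$.
\end{thm}

For $K=\emptyset$ and $t_0=\min J$, this removes from Ammar's theorem the fibration hypothesis, the Einstein hypothesis and the DeTurck gauge. It applies, for example, to the foliated boundary metrics of~\cite{RochonF}. The principal point is that the conclusion also holds for $t<t_0$, where nothing is assumed about the metric beyond a curvature bound. Since $K$ is arbitrary, the theorem also applies at and beyond singular times, provided the curvature stays bounded outside a compact set. Any family that is polyhomogeneous and smooth in $t$ satisfies such a bound near $\partial M$.

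The restriction $t>\inf J$ cannot be removed, and this gives a complete classification (see Theorem~\ref{thm:sharp} and Corollary~\ref{cor:tri}).

\begin{thm}\label{thm:B}
Let $g(t)$, $t\in[0,T)$, be a Ricci flow on $X$ whose curvature is bounded on compact subintervals. The set of times at which $g(t)$ is a polyhomogeneous $\V$-metric is
\[
\emptyset,\qquad (0,T),\qquad\text{or}\qquad [0,T).
\]
For every Lie structure at infinity of dimension at least two, each of the three cases occurs, for some $T>0$, with a flow of bounded geometry up to $t=0$.
\end{thm}

We also show that the index family, and the order of contact at infinity of two polyhomogeneous flows, are conserved (Corollary~\ref{cor:cons}). The two-sided statement holds for the Ricci--DeTurck flow as well (Theorem~\ref{thm:DT}). We do not treat collapsing ends such as cusps, which are not Lie structures at infinity, nor the limit $t\to\infty$.

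The first section fixes the function spaces and recalls Melrose's description of polyhomogeneity by radial vector fields~\cite{Melrose}.

The second section contains two linear results. One is a weighted estimate for parabolic equations coupled to ordinary differential equations, obtained by an energy method similar to that of~\cite{K4}. The other is the key to going backward: a holomorphic family of bounded functions that is polyhomogeneous along a real interval is polyhomogeneous everywhere.

The third section treats quasi-linear systems. We commute the equation with vector fields tangent to the boundary, as Bahuaud did in the conformally compact case~\cite{Bahuaud}, and we never solve an equation on a boundary face. Analyticity in time, which for the Ricci flow is Kotschwar's theorem~\cite{K2}, is obtained for these systems by Angenent's parameter trick~\cite{Angenent}.

In the last section we write the Ricci flow as such a system, using the prolongation of Kotschwar~\cite{K1}, and prove the main theorem. The examples at $t=0$ are built from two-scale expansions of the kind used in geometric optics.

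\section{Manifolds with corners and Lie structures at infinity}\label{s1}

Let $M$ be a compact connected manifold with corners of dimension $n$, with $\partial M\ne\emptyset$ and interior $X$. Each boundary hypersurface $H$ is embedded and has a defining function $\rho_H$. Let $\V_b$ be the Lie algebra of smooth vector fields tangent to all faces, and fix generators $Z_1,\dots,Z_q$ of $\V_b$ over $C^\infty(M)$.

\begin{defi}[\cite{ALN}]
A \emph{Lie structure at infinity} is a Lie subalgebra $\V\subset\V_b$ which is the module of sections of a vector bundle $A\to M$ whose anchor $\varrho:A\to TM$ is an isomorphism over $X$.
\end{defi}

Fix a smooth Euclidean metric $\bar g$ on $A$. It is a complete metric on $X$. Its Levi-Civita connection $\bn$ preserves $\V$, and all covariant derivatives of its curvature are bounded~\cite{ALN}. Its injectivity radius is positive~\cite{ADG,Bui}. Rescaled normal coordinates therefore give \emph{uniform charts} $\kappa_x:\mathbb B\to X$, with $\mathbb B\subset\mathbb R^n$ the unit ball and $\kappa_x(0)=x$. In these charts $\bar g$, its inverse and all their derivatives are bounded independently of $x\in X$.

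Multiplying local orthonormal frames by functions whose squares sum to $1$, we obtain $V_1,\dots,V_p\in\V$ such that $V=\sum_i\bar g(V,V_i)V_i$ for all $V\in\V$. We lower indices with $\bar g$ and identify a tensor $T$ with its components $T(V_{i_1},\dots,V_{i_k})$. The functions
\[
\pi_{ij}=\bar g(V_i,V_j),\qquad\gamma_{ijk}=\bar g(\bn_{V_i}V_j,V_k)
\]
are smooth on $M$, and $(\bn T)_{ij\dots}=V_iT_{j\dots}-\sum_k\gamma_{ijk}T_{k\dots}-\cdots$.

\begin{defi}
Write $V^\alpha$ and $Z^\alpha$ for words of length $|\alpha|$ in the $V_i$ and in the $Z_l$. The space $\CV$ consists of the smooth functions $u$ on $X$ with every $V^\alpha u$ bounded. The conormal space $\A^0\subset\CV$ consists of those with every $Z^\alpha u$ bounded. A \emph{weight} is a smooth function $\omega>0$ on $X$ with $V_i\log\omega\in\CV$ for all $i$.
\end{defi}

If $I$ is a compact interval, the suffix $(I)$, as in $\CV(I)$, denotes functions on $I\times X$ which satisfy the defining bounds uniformly in $t$, together with all their $t$-derivatives. Products and real powers of weights are weights, and each $\rho_H$ is a weight. Every weight satisfies $\omega(y)\le\omega(x)e^{Cd(x,y)}$, where $d$ is the distance of $\bar g$.

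Fix a Riemannian metric on $M$ that is smooth up to the boundary, with volume density $m_0$. Put $w=|\det\varrho|$, so that $m_0=w\,d\mathrm{vol}_{\bar g}$.

\begin{lem}\label{lem:w}
The function $w$ is a weight, is smooth on $M$ and vanishes on $\partial M$. Moreover $Z^\alpha\CV\subset w^{-|\alpha|}\CV$. The elements of $\Sch=\bigcap_Nw^N\CV$ are smooth on $M$ and vanish to infinite order on $\partial M$.
\end{lem}

\begin{proof}
Locally $\det\varrho$ has constant sign on $X$, so $w$ is smooth. It vanishes on $\partial M$, where $\varrho$ is not onto. For $V\in\V$ we have $V\log w=\dv_{m_0}V-\tr\bn V\in C^\infty(M)$. By Cramer's rule, $wY\in\V$ for every smooth vector field $Y$ on $M$. Thus $Y$ maps $w^N\CV$ into $w^{N-1}\CV$, which gives the last two assertions.
\end{proof}

\begin{defi}
A set $E\subset\mathbb C\times\mathbb N_0$ is \emph{admissible} if:
\begin{enumerate}
\item it contains $(0,0)$ and $(1,0)$, and every element other than $(0,0)$ has $\Re z>0$;
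\item for each $s$, only finitely many of its elements have $\Re z<s$;
\item it is stable under addition, under conjugation of $z$ and under lowering of $k$.
\end{enumerate}
An \emph{admissible index family} $\E$ assigns an admissible set $\E(H)$ to each $H$.
\end{defi}

Choose collars $H\times[0,\eps)_{\rho_H}$ that are compatible at the corners. Let $R_H\in\V_b$ be equal to $\rho_H\partial_{\rho_H}$ in the collar. Writing an element of $\V_b$ in the collar shows that
\begin{equation}\label{eq:rad}
[R_H,\V_b]\subset\rho_H\V_b .
\end{equation}
When $H$ is fixed we write $\rho$ and $R$ for $\rho_H$ and $R_H$. Set
\[
\Rem_H^s=\bigcap_{s'<s}\rho^{s'}\A^0,\qquad P_s(\zeta)=P_{H,s}(\zeta)=\prod_{(z,k)\in\E(H),\ \Re z<s}(\zeta-z).
\]

\begin{defi}
A function $u\in\A^0$ has an \emph{expansion to order $s$ at $H$} if, near $H$,
\begin{equation}\label{eq:exp}
u=\sum_{(z,k)\in\E(H),\ \Re z<s}u_{z,k}\,\rho^z(\log\rho)^k+v,
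\end{equation}
with $u_{z,k}$ bounded conormal on $H$ and $v\in\Rem^s_H$. The space $\A^\E$ of \emph{polyhomogeneous} functions consists of those with expansions to all orders at every $H$. A \emph{polyhomogeneous $\V$-metric} is a metric $g\in\A^\E$, for some admissible $\E$, such that $g\ge c\bar g$ for some $c>0$.
\end{defi}

\begin{lem}\label{lem:ode}
Let $u\in\A^0$ and $0<s\le N$. If $u$ has an expansion to order $s$ at $H$, then $P_s(R)u\in\Rem_H^s$. Conversely, if $P_N(R)u\in\Rem_H^s$, then $u$ has an expansion to order $s$ at $H$. Its coefficients and remainder depend linearly and continuously on the pair $(u,P_N(R)u)\in\A^0\times\Rem^s_H$. The same holds with the suffix $(I)$.
\end{lem}

\begin{proof}
The operator $P_s(R)$ annihilates the sum in \eqref{eq:exp}, which proves the first claim. In the collar, the equation $(R-z)v=f\in\Rem_H^s$ has the solution
\[
v=\rho^z\int_c^\rho\sigma^{-z-1}f\,d\sigma\in\Rem^s_H,
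\]
where $c=0$ if $\Re z<s$ and $c=\eps/2$ otherwise. Inverting the factors of $P_N(R)$ in turn gives $v\in\Rem_H^s$ with $P_N(R)(u-v)=0$. Hence $u-v$ is a combination of the $\rho^z(\log\rho)^k$ with $(z,k)\in\E(H)$ and $\Re z<N$. Its coefficients are linear combinations of the restrictions of $R^j(u-v)$ to $\rho=\eps/2$, so they are conormal. The terms with $\Re z\ge s$ belong to $\Rem_H^s$. All these operations commute with $\partial_t$.
\end{proof}

We give $\A^\E$ the Fr\'echet topology defined by the seminorms of $u\in\A^0$ and of $P_{H,s}(R_H)u\in\Rem_H^s$.

\begin{rem}\label{rem:phg}
(a) The functions with expansions to all orders at $H$ form an algebra that is stable under $\V_b$. By Taylor's formula about $u_{0,0}$, it is also stable under composition with functions that are smooth near the closure of the range.

(b) If $0<\delta<\Re z$ for all nonzero exponents $z$, then $R_Hu\in\rho_H^\delta\A^0$ for $u\in\A^\E$. In coordinates $(\rho_1,\dots,\rho_k,y)$ this gives $|\partial_{\rho_i}u|\le C\rho_i^{\delta-1}$, while $|\partial_yu|\le C$. So $u$ is H\"older continuous on $M$.

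(c) The coefficients of $u\in\A^\E$ are polyhomogeneous on $H$, so $\A^\E$ is the usual recursively defined space. Indeed, near $H\cap H'$ put $f=\rho_{H'}^{-N/3}P_{H',N}(R_{H'})u\in\A^0$. The radial fields commute there and $\Rem^N_H\cap\Rem^N_{H'}\subset(\rho_H\rho_{H'})^{N/3}\A^0$, so $P_{H,N}(R_H)f\in\rho_H^{N/3}\A^0$. Lemma~\ref{lem:ode} at $H$ gives $P_{H',N}(R_{H'})u_{z,k}\in\rho_{H'}^{N/3}\A^0$ for $\Re z<N/3$. Now apply the same lemma on $H$.
\end{rem}

\section{Linear parabolic equations and holomorphic families}

Our unknowns are pairs $v=(\xi,\eta)$ of vector-valued functions. The equation is parabolic in $\xi$ and is an ordinary differential equation in $\eta$. On $I=[t_0,t_1]$, consider
\begin{equation}\label{eq:lin}
(\partial_t-L)v=f,\qquad Lv=\Big(\sum a^{ij}V_iV_j\xi,\,0\Big)+\sum b^iV_i\xi+b^0v .
\end{equation}
Here $(a^{ij})$ is a uniformly positive definite real symmetric matrix of scalar functions, and the $b^i$ are matrices. All coefficients lie in $\CV(I)$. No spatial derivative of $\eta$ occurs.

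\begin{lem}\label{lem:comm}
Let $D^\alpha$ denote either the words $V^\alpha$ or the words $Z^\alpha$. For $|\alpha|=m$,
\begin{equation}\label{eq:comm}
D^\alpha V_i=V_iD^\alpha+\sum_{|\beta|\le m}c_\beta D^\beta,\qquad
D^\alpha V_iV_j=V_iV_jD^\alpha+\sum_{|\beta|\le m}\Big(c'_\beta+\sum_kc_{\beta k}V_k\Big)D^\beta,
\end{equation}
with coefficients in $C^\infty(M)$. If $v$ solves \eqref{eq:lin}, then $(D^\alpha v)_{|\alpha|\le m}$ solves a system of the same form with right-hand side $(D^\alpha f)_{|\alpha|\le m}$. For the words $Z^\alpha$ we assume here that $L$ has coefficients in $\A^0(I)$.
\end{lem}

\begin{proof}
In both cases $V_i$ and $[D,V_i]$ are $C^\infty(M)$-combinations of the generators $D$. The first identity follows by induction on $m$, and the second by using the first twice. Now apply $D^\alpha$ to \eqref{eq:lin}. By \eqref{eq:comm}, the only terms not visibly of the required form are multiples of $V_iV_jD^\beta\xi$ with $|\beta|<m$. In these terms, $V_jD^\beta$ is a combination of words of length at most $m$.
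\end{proof}

\begin{prop}\label{prop:lin}
Let $\omega_0,\omega$ be weights and let $v\in\omega_0\CV(I)$ solve \eqref{eq:lin}. If $v(t_0)\in\omega\CV$ and $f\in\omega\CV(I)$, then $v\in\omega\CV(I)$.
\end{prop}

\begin{proof}
Conjugation by $\omega$ preserves the form of $L$, so we may take $\omega=1$. Put $\phi_x=e^{-\beta d(x,\cdot)}$. Volumes and weights grow at most exponentially. We can thus fix $\beta$ so that $\int\phi_x\omega_0^2<\infty$ for each $x$ and $\sup_x\int\phi_x<\infty$.

We have $|V_i\phi_x|\le\beta\phi_x$ almost everywhere, and $\dv V_i$ and $V_ia^{ij}$ are bounded. Integration by parts is justified by completeness and the choice of $\beta$. It gives
\[
\frac{d}{dt}\int\phi_x|v|^2\le-c\int\phi_x|V\xi|^2+C\int\phi_x\big(|v||V\xi|+|v|^2+|f|^2\big)\le C'\int\phi_x\big(|v|^2+|f|^2\big),
\]
with constants independent of $x$. By Lemma~\ref{lem:comm}, the same holds for $(V^\alpha v)_{|\alpha|\le m}$. Gronwall's inequality bounds $\int\phi_x|V^\alpha v|^2$ uniformly in $x$ and $t$, for each $\alpha$. The Sobolev inequality in the chart $\kappa_x$ then bounds $V^\alpha v(t,x)$. The equation bounds the time derivatives.
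\end{proof}

\begin{cor}\label{cor:lin}
Suppose that $L$ has coefficients in $\A^0(I)$ and that $v\in\A^0(I)$ solves \eqref{eq:lin}. If $v(t_0)\in\rho_H^s\A^0$ and $f\in\rho_H^s\A^0(I)$, then $v\in\rho_H^s\A^0(I)$.
\end{cor}

\begin{proof}
For each $m$, apply Proposition~\ref{prop:lin} to $(Z^\alpha v)_{|\alpha|\le m}$, with $\omega_0=1$ and $\omega=\rho_H^s$.
\end{proof}

The next result involves no equation. Let $BC(X)$ be the Banach space of bounded continuous complex functions on $X$.

\begin{prop}\label{prop:holo}
Let $\Omega\subset\mathbb C$ be a connected open set and $I\subset\Omega\cap\mathbb R$ a compact interval of positive length. Let $u:\Omega\to BC(X)$ be holomorphic. If $u(I)$ is a bounded subset of $\A^\E$, then $u$ is a holomorphic map from $\Omega$ to $\A^\E$.
\end{prop}

\begin{proof}
Let $Q\subset\Omega$ be compact. By the two-constants theorem~\cite[\S4.3]{Ransford}, there are a compact set $Q'\subset\Omega$ and $\theta\in(0,1)$ such that every holomorphic $F:\Omega\to\mathbb C$ satisfies
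\begin{equation}\label{eq:two}
\sup_Q|F|\le\big(\sup_I|F|\big)^\theta\big(\sup_{Q'}|F|\big)^{1-\theta}.
\end{equation}
The exponent $\theta$ does not depend on $F$, so it will not depend on the order of regularity considered.

We first prove conormality. Let $\chi\in C^\infty(M)$ have compact support in a chart $(\rho_1,\dots,\rho_k,y)$. In the coordinates $(\log\rho_1,\dots,\log\rho_k,y)$, the function $\chi u(t)$ extends by zero to $\mathbb R^n$. It is conormal exactly when all its derivatives on $\mathbb R^n$ are bounded. Let $\Delta_j$, $j\ge0$, be an inhomogeneous Littlewood--Paley decomposition. Then $\|\Delta_j(\chi u(t))\|_\infty$ is at most $C_m2^{-jm}$ on $I$, for every $m$, and at most $C$ on $Q'$. Applying \eqref{eq:two} at each point of $\mathbb R^n$, and then Bernstein's inequality, gives
\[
\|\partial^\alpha\Delta_j(\chi u(t))\|_\infty\le C_{\alpha,m}2^{j(|\alpha|-m\theta)}\qquad(t\in Q).
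\]
This is summable in $j$ when $m\theta>|\alpha|$. Hence $u(Q)$ is bounded in $\A^0$. As $Q$ is arbitrary, the Cauchy estimates show that $u:\Omega\to\A^0$ is holomorphic.

Now fix $H$ and $N>1$. For $x\in X$, the holomorphic function $t\mapsto(Z^\alpha P_N(R)u(t))(x)$ is bounded by $C\rho(x)^{N-1}$ on $I$ and by $C$ on $Q'$, with $C$ independent of $x$. By \eqref{eq:two}, $P_N(R)u(Q)$ is bounded in $\rho^{\theta(N-1)}\A^0$. Lemma~\ref{lem:ode} gives expansions to order $\theta(N-1)$, uniformly on $Q$. Letting $N\to\infty$ shows that $u(Q)$ is bounded in $\A^\E$. Holomorphy follows again from the Cauchy estimates.
\end{proof}

\section{Polyhomogeneity of solutions of quasi-linear systems}

Let $\mathcal O$ be a convex open subset of a Euclidean space. For a function $u=(\xi,\eta)$ with values in $\mathcal O$, consider
\begin{equation}\label{eq:ql}
\partial_tu=\F(u),\qquad\F(u)=\Big(\sum a^{ij}(u)V_iV_j\xi,\,0\Big)+F(u,V\xi).
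\end{equation}
The functions $a^{ij}$ and $F$ are real-analytic, $F$ is defined for all values of $V\xi=(V_i\xi)_i$, and $(a^{ij})$ is symmetric and positive definite on $\mathcal O$. Coefficients that depend on the point of $X$ are allowed, as components of $\eta$ with zero time derivative.

We call $u$ \emph{regular} on $I$ if $u\in\CV(I)$ and $u$ takes values in a compact subset of $\mathcal O$. For regular $u$ and $\tilde u$,
\begin{equation}\label{eq:mv}
\F(u)-\F(\tilde u)=L(u-\tilde u),\qquad L=\int_0^1D\F\big(\tilde u+\sigma(u-\tilde u)\big)\,d\sigma,
\end{equation}
and $L$ has the form \eqref{eq:lin}.

\begin{prop}\label{prop:con}
If $u$ is a regular solution of \eqref{eq:ql} on $I=[t_0,t_1]$ and $u(t_0)\in\A^0$, then $u\in\A^0(I)$.
\end{prop}

\begin{proof}
Let $m\ge1$ and assume that $Z^\beta u\in\CV(I)$ for $|\beta|<m$. By \eqref{eq:comm}, $Z^\beta V_i\xi$ and $Z^\beta V_iV_j\xi$ also belong to $\CV(I)$ for these $\beta$. Apply a word $Z^\alpha$ of length $m$ to \eqref{eq:ql}. Every term of the chain rule lies in $\CV(I)$, except those in which all $m$ derivatives fall on a single factor $u$, $V_i\xi$ or $V_iV_j\xi$. These are linear in the differentiated factor, with coefficients in $\CV(I)$.

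By \eqref{eq:comm}, $v=(Z^\alpha u)_{|\alpha|=m}$ therefore solves a system \eqref{eq:lin} with $f\in\CV(I)$ and $v(t_0)\in\CV$. Lemma~\ref{lem:w} gives $v\in w^{-m}\CV(I)$. Proposition~\ref{prop:lin} then gives $v\in\CV(I)$, which completes the induction.
\end{proof}

\begin{prop}\label{prop:fwd}
If $u$ is a regular solution of \eqref{eq:ql} on $I=[t_0,t_1]$ and $u(t_0)\in\A^\E$, then $u\in\A^\E(I)$.
\end{prop}

\begin{proof}
We know that $u\in\A^0(I)$. Fix $H$, and take $\delta\in(0,1)$ as in Remark~\ref{rem:phg}(b). Applying $R$ to \eqref{eq:ql} and using \eqref{eq:rad} gives
\[
(\partial_t-D\F(u))Ru\in\rho\A^0(I).
\]
Since $Ru(t_0)\in\rho^\delta\A^0$, Corollary~\ref{cor:lin} gives $Ru\in\rho^\delta\A^0(I)$. As $P_\delta(R)=R$, Lemma~\ref{lem:ode} shows that $u$ has an expansion to order $\delta$.

Suppose that $u$ has an expansion to order $s\ge\delta$. Let $v\in\Rem_H^s(I)$ be its remainder, multiplied by a cutoff equal to $1$ near $H$. The remainder tends to zero uniformly at $H$. So $\tilde u=u-v$ is regular if the cutoff is supported close enough to $H$. Near $H$, the function $\tilde u$ is the finite sum in \eqref{eq:exp}. By Remark~\ref{rem:phg}(a), both
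\[
f=\F(\tilde u)-\partial_t\tilde u\qquad\text{and}\qquad v(t_0)=u(t_0)-\tilde u(t_0)
\]
have expansions to all orders at $H$. Moreover $(\partial_t-L)v=f$, with $L$ as in \eqref{eq:mv}.

Both $Ru$ and $R\tilde u$ lie in $\rho^\delta\A^0(I)$. By \eqref{eq:rad}, so does $Rc$ for each coefficient $c$ of $L$. Consequently, for $P=P_{s+\delta}$, the commutator $[P(R),L]$ is a finite sum of words $Z^\alpha$ with coefficients in $\rho^\delta\A^0(I)$. It follows that
\[
(\partial_t-L)P(R)v=P(R)f+[P(R),L]v\in\Rem_H^{s+\delta}(I),\qquad P(R)v(t_0)\in\Rem_H^{s+\delta}.
\]
Corollary~\ref{cor:lin} gives $P(R)v\in\Rem_H^{s+\delta}(I)$. Since $P(R)\tilde u$ vanishes near $H$, the same holds for $P(R)u$. By Lemma~\ref{lem:ode}, $u$ has an expansion to order $s+\delta$, and we conclude by induction.
\end{proof}

\begin{prop}\label{prop:an}
A regular solution of \eqref{eq:ql} on $[0,T]$ is a real-analytic function of $t\in(0,T)$, with components in $BC(X)$.
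\end{prop}

\begin{proof}
We prove analyticity at a given time $t_*\in(0,T)$. Take a small $\tau\in(0,t_*)$ and translate time so that $t_*=\tau$. Let $\mathbb F=C^{1/2}$ and $C^{2+1/2}$ be the parabolic H\"older spaces on $[0,\tau]\times X$, defined through the uniform charts. As in~\cite{LSU}, the norm of $C^{2+1/2}$ includes the H\"older seminorm of exponent $3/4$ in time of the first spatial derivatives. Let $\mathbb E$ be the Banach space of pairs $v=(\xi',\eta')$ with
\[
\xi'\in C^{2+1/2},\qquad\eta',\ \partial_t\eta'\in\mathbb F,\qquad v|_{t=0}=0 .
\]
Define $\Phi:\mathbb R\times\mathbb E\to\mathbb F$ near $(1,0)$ by
\[
\Phi(\lambda,v)=\partial_t(u+v)-\lambda\F(u+v).
\]
This map is real-analytic, because $\mathbb F$ is a Banach algebra and $a$, $F$ extend holomorphically near the compact closure of the range of $(u,V\xi)$.

We use the Schauder theorem on a manifold of bounded geometry: a scalar uniformly parabolic operator with coefficients in $\CV$ is an isomorphism from $\{\xi'\in C^{2+1/2}:\xi'|_{t=0}=0\}$ onto $C^{1/2}$. See~\cite[Ch.~IV]{LSU} for the local theory and~\cite[\S2]{Ammar} for the present setting. The inverse is bounded uniformly as $\tau\to0$, as one sees by extending the coefficients and the right-hand side constantly in time to an interval of fixed length. Thus
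\[
v\mapsto\Big(\partial_t\xi'-\sum a^{ij}(u)V_iV_j\xi',\ \partial_t\eta'\Big)
\]
is an isomorphism $\mathbb E\to\mathbb F$ with uniformly bounded inverse. The remaining terms of $D_v\Phi(1,0)$ involve only $v$ and $V\xi'$. Since $v$ vanishes at $t=0$,
\[
\|v\|_{\mathbb F}+\|V\xi'\|_{\mathbb F}\le C\tau^{1/4}\|v\|_{\mathbb E}.
\]
Hence $D_v\Phi(1,0)$ is invertible for small $\tau$.

By the analytic implicit function theorem, the zeros of $\Phi$ near $(1,0)$ form an analytic curve $\lambda\mapsto v_\lambda$. The function $u(\lambda t)-u(t)$ is a zero of $\Phi(\lambda,\cdot)$. It tends to $0$ in $\mathbb E$ as $\lambda\to1$, because $u$ is regular, so it equals $v_\lambda$. Evaluating at $t=\tau$ shows that $\lambda\mapsto u(\lambda\tau)$ is analytic near $\lambda=1$.
\end{proof}

\begin{thm}\label{thm:ql}
Let $u$ be a regular solution of \eqref{eq:ql} on $[0,T]$. Suppose that $u(t_0)\in\A^\E$ for some $t_0\in[0,T)$. Then $u\in\A^\E([t_0,T])$, and $t\mapsto u(t)$ is a real-analytic map from the whole of $(0,T)$ to $\A^\E$.
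\end{thm}

\begin{proof}
The first assertion is Proposition~\ref{prop:fwd}. By Proposition~\ref{prop:an}, $u$ extends holomorphically, with values in $BC(X)$, to a connected complex neighbourhood of $(0,T)$. Apply Proposition~\ref{prop:holo} with $I$ a compact subinterval of $(t_0,T)$.
\end{proof}

\section{Polyhomogeneity of solutions of the Ricci flow}

A family of metrics is \emph{regular} on $I$ if it lies in $\CV(I)$ and is bounded below by a positive multiple of $\bar g$. We use the same word for a single metric. Given an interval $J$ and $t_0\in J$, put
\[
J^+=\{t_0\}\cup\{t\in J:t>\inf J\}.
\]
We first recall the consequences of Shi's work that we need.

\begin{prop}\label{prop:shi}
\begin{enumerate}
\item Let $g(t)$, $t\in J$, be a Ricci flow on $X\setminus K$ with curvature bounded on compact subintervals. Suppose that $g(t_0)$ is the restriction of a regular metric. Then, outside any compact neighbourhood of $K$, the family $g$ is regular on each compact interval $I\subset J^+$.
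\item A regular metric $g_0$ is the initial value of a regular Ricci flow on an interval whose length depends only on $n$ and $\sup|\Rm(g_0)|$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1) we may assume $t_0\in I$. The curvature bound makes the metrics uniformly equivalent to $\bar g$ on compact time intervals. Shi's local estimates~\cite{Shi} then bound every $\nabla^k\Rm$ on $I$, away from $K$. If $t_0=\min J$, we use the version in which initial bounds on $\nabla^k\Rm$ give estimates that are uniform up to the initial time~\cite[Theorem~3.29]{MT}. Integrating in time from $t_0$ bounds each $\bn^kg$ by induction on $k$, as in~\cite[Lemma~2.4]{Hamilton}. The equation bounds the time derivatives. Part (2) follows from Shi's existence theorem and (1).
\end{proof}

For a metric $g$ with connection $\nabla$, put $\Gamma=\nabla-\bn$ and
\[
U(g)=(\xi,\eta),\qquad\xi=(\Rm,\nabla\Rm),\qquad\eta=(g,\Gamma,\bn\Gamma,\pi,\gamma,V\gamma).
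\]
If $g$ is a polyhomogeneous $\V$-metric with index family $\E$, then $U(g)\in\A^\E$ by Remark~\ref{rem:phg}(a).

\begin{lem}\label{lem:prol}
There is a system \eqref{eq:ql} such that, for every regular family of metrics $g(t)$, the function $U(g)$ is regular and
\begin{equation}\label{eq:prol}
\partial_tU(g)-\F(U(g))=DU(g)\big(\partial_tg+2\Ric(g)\big).
\end{equation}
\end{lem}

\begin{proof}
The variation of $U(g)$ in the direction $-2\Ric(g)$ is given by the standard formulas~\cite{CK}
\begin{gather*}
\dot g=-2\Ric,\qquad\dot\Gamma=g^{-1}*\nabla\Ric,\qquad\bn\dot\Gamma=\bn(g^{-1}*\nabla\Ric),\\
\dot\Rm=\Delta\Rm+\Rm*\Rm,\qquad(\nabla\Rm)^{\cdot}=\Delta\nabla\Rm+\Rm*\nabla\Rm .
\end{gather*}
Here $*$ denotes contractions, possibly involving $g$ and $g^{-1}$. These formulas follow from the first variation formulas and the Bianchi identities, so they hold for every metric. We also have $\bn g=\Gamma*g$ and, for any tensor $T$,
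\[
\Delta T=g^{ij}\bn^2_{ij}T+\Gamma*\bn T+\bn\Gamma*T+\Gamma*\Gamma*T .
\]
Thus no right-hand side involves a derivative of $\eta$, and the first line involves at most one derivative of $\xi$.

It remains to pass to components. The map $V\mapsto(\bar g(V,V_i))_i$ embeds $A$ isometrically in $M\times\mathbb R^p$, and $\pi$ is the orthogonal projection onto its image. Let $\mathcal O$ be the convex set on which the symmetric matrix $(g_{ij}+\delta_{ij}-\pi_{ij})$ is positive definite, and let $(a^{ij})$ be the inverse matrix. Then $g^{ij}=a^{ij}-\delta_{ij}+\pi_{ij}$. Since $\sum_j(\delta_{ij}-\pi_{ij})V_j=0$, we have $g^{ij}\bn^2_{ij}=a^{ij}\bn^2_{ij}$. Finally, the components of $\bn^2_{ij}\xi-V_iV_j\xi$ are polynomials in $\gamma$, $V\gamma$, $\xi$ and $V\xi$. Therefore $DU(g)(-2\Ric(g))=\F(U(g))$, with $a$ and $F$ rational. This is equivalent to \eqref{eq:prol}.
\end{proof}

\begin{lem}\label{lem:stab}
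Let $g$ and $\tilde g$ be regular families on $I$ that agree at the initial time. If $g$ is a Ricci flow and $\partial_t\tilde g+2\Ric(\tilde g)\in\Sch(I)$, then $g-\tilde g\in\Sch(I)$.
\end{lem}

\begin{proof}
By \eqref{eq:mv} and \eqref{eq:prol}, $U(g)-U(\tilde g)$ solves a system \eqref{eq:lin} with zero initial value and $f\in\Sch(I)$. Apply Proposition~\ref{prop:lin} with $\omega=w^N$, for every $N$.
\end{proof}

We can now prove Theorem~\ref{thm:A}.

\begin{thm}\label{thm:main}
Under the hypotheses of Theorem~\ref{thm:A}, for every compact interval $I\subset J^+$ the flow $g$ agrees near $\partial M$ with a regular family in $\A^\E(I)$. The coefficients of its expansions are real-analytic at every $t\in J$ with $t>\inf J$.
\end{thm}

\begin{proof}
Enlarging $K$, we may assume that $g(t_0)$ is the restriction of a polyhomogeneous $\V$-metric. Let $I=[t_1,t_2]\subset J^+$ contain $t_0$. Choose $\chi:X\to[0,1]$ smooth, equal to $0$ near $K$ and to $1$ outside a compact set. By Proposition~\ref{prop:shi}(1), the family
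\[
\tilde g=\chi g+(1-\chi)\bar g
\]
is regular on $I$. It solves the Ricci flow outside a compact set, so $\partial_t\tilde g+2\Ric(\tilde g)\in\Sch(I)$.

By Proposition~\ref{prop:shi}(2), there is $\tau>0$ such that, for each $\sigma\in I$, a regular Ricci flow $g_\sigma$ exists on $[\sigma,\sigma+2\tau]$ with $g_\sigma(\sigma)=\tilde g(\sigma)$. Lemma~\ref{lem:stab} gives $g_\sigma-\tilde g\in\Sch$ on $I\cap[\sigma,\sigma+2\tau]$. By Lemma~\ref{lem:w}, the two families are polyhomogeneous at the same times, and then have the same expansions.

Apply Theorem~\ref{thm:ql} to $U(g_\sigma)$. If $\tilde g(t)\in\A^\E$ for one $t\in I\cap[\sigma,\sigma+\tau]$, then $\tilde g$ is a smooth map from $I\cap(\sigma,\sigma+\tau]$ to $\A^\E$, with analytic coefficients. If $t=\sigma$, it is also smooth up to $\sigma$. Starting at $t_0$ and using finitely many overlapping intervals, we obtain the conclusion on $(t_1,t_2]$, and smoothness on $[t_1,t_2]$ if $t_1=t_0$. Every $t\in J$ with $t>\inf J$ belongs to $(t_1,t_2]$ for some choice of $I$, which finishes the proof.
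\end{proof}

The normalized flow $\partial_tg=-2\Ric(g)-2\lambda g$ is obtained from the Ricci flow by an analytic rescaling of time and of the metric. Theorem~\ref{thm:main} therefore applies to it too. For the flow studied in~\cite{Ammar} we have the following.

\begin{thm}\label{thm:DT}
Let $\hat g$ be a polyhomogeneous $\V$-metric with admissible index family $\E$. Let $g$ be a regular solution on $[0,T]$ of the Ricci--DeTurck flow with background $\hat g$, normalized or not. If $g(t_0)\in\A^\E$ for some $t_0<T$, then $g\in\A^\E([t_0,T])$ and $g:(0,T)\to\A^\E$ is real-analytic.
\end{thm}

\begin{proof}
By~\cite[Lemma~2.1]{Shi}, the equation is $\partial_tg=g^{ij}\hat\nabla^2_{ij}g$ plus a rational expression in $g$, $\hat\nabla g$, $\hat g$ and $\Rm(\hat g)$. Take $\xi=g$ and $\eta=U(\hat g)$, with $\partial_t\eta=0$. As in Lemma~\ref{lem:prol}, this is a system \eqref{eq:ql}, and Theorem~\ref{thm:ql} applies.
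\end{proof}

The choice $\hat g=g(0)$, $t_0=0$ and $\E=\mathcal G_\infty$ gives both parts of the main theorem of~\cite{Ammar}.

\begin{cor}\label{cor:cons}
Let $g$ and $g'$ be Ricci flows on $[0,T)\times X$, with curvature bounded on compact subintervals, whose initial values are polyhomogeneous $\V$-metrics.
\begin{enumerate}
\item The smallest admissible index family of $g(t)$ does not depend on $t\in[0,T)$. In particular, $g(t)$ is smooth up to the boundary either at all times or at none.
\item For each $H$ and $s>0$, the condition $g(t)-g'(t)\in\rho_H^s\A^0$ holds either at all times or at none.
\end{enumerate}
\end{cor}

\begin{proof}
If $g(t_1)\in\A^{\E'}$, then $g(t)\in\A^{\E'}$ for all $t>0$ by Theorem~\ref{thm:main}. The coefficients with index outside $\E'$ are continuous up to $t=0$, so they vanish there too. This proves (1).

If the condition in (2) holds at $t_1$, it holds for $t\ge t_1$, by Corollary~\ref{cor:lin} applied to $U(g)-U(g')$. The condition says that the coefficients of $g-g'$ at $H$ vanish when $\Re z<s$, and when $\Re z=s$ and $k>0$. These coefficients are analytic on $(0,T)$ and continuous at $0$. Hence they vanish identically.
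\end{proof}

We now show that polyhomogeneity does not propagate back to the initial time. We superpose on a given flow a sequence of wave packets that escape to infinity and die out faster and faster. The nonlinearity feeds the zero frequency, and some components of the metric do not diffuse at all. We remove both effects by prescribing these components at the end of the fast time scale instead of at its beginning.

For a family of tensors supported in a uniform chart, let $\|\cdot\|_l(t)$ be the supremum, at time $t$, of the derivatives $\partial_t^i\partial_y^\beta$ with $2i+|\beta|\le l$.

\begin{lem}\label{lem:wkb}
Let $n\ge2$ and let $g$ be a regular Ricci flow on $[0,T]$. There is $c_0>0$ such that, for all integers $1\le k\le N$, there are constants $\eps_0>0$ and $C_l$ with the following property. For every $x\in X$ and $0<\eps\le\eps_0$, there is a smooth family $h(t)$ of symmetric $2$-tensors, supported in $\kappa_x(\{|y|\le1/2\})$, such that $g+h$ is a metric and
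\begin{gather*}
\|h\|_l(t)\le C_l\eps^{k-l}e^{-c_0t/\eps^2},\qquad|h(0,x)|_{g(0)}\ge\tfrac12\eps^k,\\
\|\partial_t(g+h)+2\Ric(g+h)\|_l(t)\le C_l\eps^{N-l}.
\end{gather*}
\end{lem}

\begin{proof}
We work in the chart $\kappa_x$, with coordinates $y$. All bounds below are uniform in $x$. Put $\mu=|dy^1|^2_{g(0)}$ and $\nu=\mu^{-1/2}dy^1$, and choose $c_0>0$ with $\mu\ge2c_0$ in all charts. On symmetric $2$-tensors define, using $g(0)$,
\[
\Pi h=h+(\tr h)\,\nu\otimes\nu-\nu\otimes h(\nu,\cdot)-h(\nu,\cdot)\otimes\nu .
\]
Take an orthonormal coframe that begins with $\nu$. For $i,j\ge2$ we have $(\Pi h)_{ij}=h_{ij}$ and $(\Pi h)_{1i}=0$, while $(\Pi h)_{11}=\sum_{i\ge2}h_{ii}$. Hence $\Pi^2=\Pi$, and $|\Pi g(0)|\ge1$ since $n\ge2$. By the variation formula for the Ricci tensor, $\mu\Pi$ is the coefficient of $\partial_{y^1}^2$ in $-2D\Ric(g(0))$.

A \emph{profile} is a smooth real symmetric tensor $f(y,\psi,r)$, defined for $r\ge0$ and supported in $|y|\le1/2$, with two further properties. It is a trigonometric polynomial in $\psi$, and all its derivatives are $O(e^{-cr})$ for every $c<2c_0$. For every profile $f$, the equation
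\begin{equation}\label{eq:prof}
(\partial_r-\mu\Pi\partial_\psi^2)h=f
\end{equation}
has a solution that is a profile. Indeed, on the Fourier mode $e^{i\ell\psi}$ we take
\[
h_\ell=\int_0^re^{-\ell^2\mu(r-r')}\Pi f_\ell\,dr'-\int_r^\infty(1-\Pi)f_\ell\,dr'\quad(\ell\ne0),\qquad h_0=-\int_r^\infty f_0\,dr'.
\]
Derivatives of the exponential in $y$ only produce powers of $r-r'$, which do not affect the required decay.

We look for $h$ in the form
\[
h=\sum_{m=k}^{N+1}\eps^mh^{(m)}(y,y^1/\eps,t/\eps^2),
\]
where the $h^{(m)}$ are profiles. For small $\eps$, the tensor $g+h$ is a metric. In the expression
\[
E=\eps^2\big(\partial_th+2\Ric(g+h)-2\Ric(g)\big)
\]
replace $\eps^2\partial_t$ by $\partial_r$ and $\eps\partial_{y^i}$ by $\eps\partial_{y^i}+\delta_i^1\partial_\psi$, and evaluate $g$ at $t=\eps^2r$. The Ricci tensor is linear in the second derivatives and quadratic in the first derivatives of the metric. So $E$ becomes a smooth function of $(\eps,y,\psi,r)$ on $\{\eps^2r\le T\}$, up to $\eps=0$.

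The Taylor coefficients of $E$ in $\eps$ vanish below order $k$. For $k\le m\le N+1$, the coefficient of $\eps^m$ is
\[
(\partial_r-\mu\Pi\partial_\psi^2)h^{(m)}-f^{(m)},
\]
where $f^{(k)}=0$. In general $f^{(m)}$ is a polynomial in $r$ and in the derivatives of $h^{(k)},\dots,h^{(m-1)}$, with coefficients smooth in $y$. Each of its terms contains one of these derivatives as a factor, so $f^{(m)}$ is a profile. Start with
\[
h^{(k)}=\chi(y)\,e^{-\mu r}\cos\psi\ \Pi g(0),
\]
where $\chi$ is supported in $|y|\le1/2$ and $\chi(0)=1$. Determine the other $h^{(m)}$ in turn from \eqref{eq:prof}. Then all Taylor coefficients of $E$ up to order $N+1$ vanish.

Since $E$ vanishes with $h$, every derivative of $E$ is a sum of terms that contain a derivative of a profile as a factor. This factor absorbs the powers of $r$ that come from differentiating $g(\eps^2r)$ in $\eps$. By Taylor's formula, $E$ and its derivatives in $(y,\psi,r)$ are therefore $O(\eps^{N+2})$. Returning to the variables $(y,t)$ gives the two upper bounds. The lower bound follows from $h(0,x)=\eps^k\Pi g(0)+O(\eps^{k+1})$.
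\end{proof}

\begin{thm}\label{thm:sharp}
Let $n\ge2$, and let $g$ be a regular Ricci flow on $[0,T]$ with $g(0)$ polyhomogeneous. There is a regular Ricci flow $g'$ on some interval $[0,T']$, with $0<T'\le T$, such that:
\begin{enumerate}
\item for $0<t\le T'$, the metric $g'(t)$ is polyhomogeneous and has the same expansions as $g(t)$;
\item $g'(0)$ extends continuously to $M$, but is not H\"older continuous on $M$ for any exponent.
\end{enumerate}
In particular, $g'(0)$ is not polyhomogeneous.
\end{thm}

\begin{proof}
For each $j\ge2$, apply Lemma~\ref{lem:wkb} with $k=j$ and $N=j^3+j$, at a point $x_j$ and with
\[
\eps=\eps_j=w_j^{1/j^2},\qquad w_j=w(x_j).
\]
Denote the resulting tensor by $h_j$, and put $e_j=\partial_t(g+h_j)+2\Ric(g+h_j)$. The constants of the lemma depend on $j$ but not on $x_j$. We can therefore choose the $x_j$ successively, tending to $\partial M$ and with disjoint charts, so that
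\begin{gather*}
\|h_j\|_{j-1}\le2^{-j}\ \text{ and }\ \|e_j\|_{j-1}\le w_j^{\,j}\ \text{ on }[0,T],\\
\|h_j\|_{j-1}(t)\le w_j^{\,j}\ \text{ for }t\ge1/j,\qquad|h_j(0,x_j)|_{g(0)}\ge\tfrac12w_j^{1/j}.
\end{gather*}
On the $j$th chart, $w$ is comparable to $w_j$, uniformly in $j$. For large $j_0$, the family $\tilde g=g+\sum_{j\ge j_0}h_j$ is regular. It satisfies
\[
\partial_t\tilde g+2\Ric(\tilde g)=\sum_{j\ge j_0}e_j\in\Sch([0,T]),\qquad\tilde g(t)-g(t)\in\Sch\quad(t>0).
\]
Let $g'$ be the regular Ricci flow with $g'(0)=\tilde g(0)$. Lemma~\ref{lem:stab} gives $g'-\tilde g\in\Sch([0,T'])$. Together with Theorem~\ref{thm:main} for $g$, this proves (1).

The tensor $h=g'(0)-g(0)=\sum h_j(0)$ tends to zero at $\partial M$, so it is continuous on $M$. For the smooth metric on $M$, the set $\kappa_{x_j}(\mathbb B)$ has volume at most $Cw_j$, while a ball of small radius $r$ has volume at least $cr^n$. Hence some path in $X$ of smooth length at most $C'w_j^{1/n}$ starts at $x_j$ and leaves the chart. This path meets $\kappa_{x_j}(\{1/2<|y|<1\})$, where $h=0$. For any $\beta>0$, the H\"older seminorm of $h$ of exponent $\beta$ is thus at least $c\,w_j^{1/j-\beta/n}$, which tends to infinity. Since $g(0)$ is H\"older continuous by Remark~\ref{rem:phg}(b), this proves (2). The same remark gives the last assertion.
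\end{proof}

\begin{cor}\label{cor:tri}
Theorem~\ref{thm:B} holds.
\end{cor}

\begin{proof}
Theorem~\ref{thm:main} leaves only the three possibilities listed. The flow starting from $\bar g$ realizes $[0,T)$, and Theorem~\ref{thm:sharp} realizes $(0,T)$.

Finally, the metric $g_0=(2+\sin\log w)\bar g$ is regular, since $w$ is a weight, and it does not extend continuously to $M$. Suppose that its flow were polyhomogeneous at some time. It would then be continuous on $M$ for all $t>0$. As $g(t)\to g_0$ uniformly when $t\to0$, the metric $g_0$ would be continuous on $M$ too. So this flow realizes the empty set.
\end{proof}

\end{document}
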